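\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newtheorem*{tma}{Theorem \ref{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lema}[thm]{Lemma}
\newtheorem{exe}[thm]{Example}

\newcommand{\lra}{\longrightarrow}

\title{A short proof of the existence of indecomposable branched coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bedoya and Gon\c calves proved that all non-trivial admissible branch data
over a closed connected surface $N$ with $\chi(N)\leq 0$ are realized by an
indecomposable primitive branched covering. We give a short, self-contained
proof of their theorem. One minimality argument on permutations replaces the
analysis of cyclic structures and systems of blocks. It also shows that the
monodromy group can be taken doubly transitive.
\end{abstract}

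\section*{Introduction}

In 1891 Hurwitz \cite{Hurwitz} translated the existence of a branched
covering with prescribed branch data into a question about permutations. For a
base surface $N$ with $\chi(N)\leq 0$ the question was answered by Husemoller
\cite{Hu} in 1962 (orientable case) and by Ezell \cite{Ez} in 1978
(nonorientable case); see also \cite{EKS}. The only obstruction is that the
total defect must be even, and data with this property are called
\emph{admissible}. In 2003 Bogatyi, Gon\c calves, Kudryavtseva and Zieschang
\cite{BGKZ} showed that non-trivial admissible data have a realization that is
\emph{primitive}, that is, surjective on fundamental groups. In 2007 Bedoya and
Gon\c calves \cite[Theorem 3.3]{BG} showed that it can also be taken
\emph{indecomposable}. The aim of this note is a simpler proof of their
theorem, in the following slightly stronger form.

\begin{tma}
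Let $N$ be a closed connected surface with $\chi(N)\leq 0$. Any non-trivial
admissible data are realized on $N$ by an indecomposable primitive branched
covering. Its monodromy group can be taken doubly transitive.
\end{tma}

For coverings of degree $d$, the problem comes down to finding, for an even
permutation $\alpha\neq 1_d$, a permutation $\beta$ that is conjugate to
$\alpha\beta$ and forces the monodromy group to be primitive. The proof in
\cite{BG}, the only complete one known to us, distinguishes three kinds of
cyclic structure of $\alpha$. In the main case $\beta$ is a $d$-cycle, and the
possible systems of blocks are excluded in eight steps. Here we take
$\beta$ and $\alpha\beta$ to be $(d-1)$-cycles, with the fixed point of $\beta$
moved by $\alpha$. Then no blocks need to be examined. Moreover, $\beta$ can be
found without looking at the cyclic structure of $\alpha$: we prescribe two of
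its values and minimize the number of cycles of $\alpha\beta$.

Several ingredients come from earlier work. The reduction to a single
permutation $\alpha\ne1_d$, and the formulas that write $\alpha$ as a commutator
and as a product of two squares, follow \cite{BG}. The primitivity of a
transitive group containing a $(d-1)$-cycle is classical. It is recorded in
\cite[Example 1.1]{BG} and applied over the projective plane in \cite{BG2}.
Prescribing values of one factor so that a product has fixed points is an idea
used in \cite{BGK}, and joining three cycles by means of a $3$-cycle is a
standard device. That an even permutation is a product of two $d$-cycles goes
back to Gleason (see \cite{Hu}). Bertram \cite{Be} obtained two $\ell$-cycles
whenever $\lfloor 3d/4\rfloor\leq\ell\leq d$, and our Theorem \ref{cycles} is
the case $\ell=d-1$ of his result with control of a fixed point. Zmiaikou
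\cite{Z} used Bertram's theorem, with $\ell$ prime, to write even permutations
of large support as commutators of generating pairs of the symmetric group.
None of these factorization or realization theorems is assumed below. We use
only elementary covering space theory, including Hurwitz's construction
(Theorem \ref{hurwitz}).

There are three sections. Section 1 fixes the notation and gives a criterion
for a covering to be indecomposable and primitive. Section 2 states the result
on permutations and deduces the main theorem from it. Section 3 proves the
result on permutations.

\section{Preliminaries and notation}

\subsection{On permutations}

Let $\Sigma_d$ be the symmetric group on $\{1,\dots,d\}$, with identity $1_d$.
Permutations act on the right, so $x^{\alpha\beta}=(x^{\alpha})^{\beta}$, and
$[\lambda,\beta]=\lambda\beta\lambda^{-1}\beta^{-1}$. Fixed points are always
counted as cycles. The lengths of the cycles of $\alpha$ form a partition of
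$d$, its \emph{cyclic structure}, and two permutations are conjugate exactly
when these partitions agree. A \emph{$(d-1)$-cycle} is a permutation with cyclic
structure $[d-1,1]$; for $d=2$ this is the identity. If a partition $D$ of $d$
has $n$ parts, put $\nu(D)=d-n$. A permutation with cyclic structure $D$ has
sign $(-1)^{\nu(D)}$.

\subsection{On branched coverings}

The surfaces $M$, $N$ and $K$ are closed and connected. A \emph{branched
covering} $\phi:M\lra N$ is a map that has the form $w\mapsto w^{k}$, $k\geq1$,
in suitable complex coordinates around each point of $M$ and its image. Let $d$
be its degree and let $F=\{p_1,\dots,p_r\}\subset N$ be a finite set outside
which it is unbranched. The local degrees $k$ over $p_i$ form a partition $D_i$
of $d$, and we say that $\phi$ \emph{realizes} the data
$\mathscr{D}=\{D_1,\dots,D_r\}$. A collection $\mathscr{D}$ of partitions of
$d$ is \emph{admissible} if its total defect
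$\nu(\mathscr{D})=\sum_i\nu(D_i)$ is even, and \emph{non-trivial} if
$\nu(\mathscr{D})>0$.

The covering $\phi$ is \emph{primitive} if $\phi_{\#}:\pi_1(M)\lra\pi_1(N)$ is
onto. It is \emph{indecomposable} if it is not a composition of two coverings,
branched or not, both of degree greater than $1$.

Fix $z\in N-F$ and put $\Pi=\pi_1(N-F,z)$. If $\chi(N)\leq0$, then $N$ is a
connected sum either of $g\geq1$ tori or of $g\geq2$ projective planes.
Accordingly, $\Pi$ has the presentation
\begin{align}
&\langle \mathbf{u}_1,\dots,\mathbf{u}_r,
 \mathbf{a}_1,\mathbf{b}_1,\dots,\mathbf{a}_g,\mathbf{b}_g \mid
 \mathbf{u}_1\cdots\mathbf{u}_r=
 [\mathbf{a}_1,\mathbf{b}_1]\cdots[\mathbf{a}_g,\mathbf{b}_g]\rangle
 \quad\text{or} \label{or}\\
&\langle \mathbf{u}_1,\dots,\mathbf{u}_r,\mathbf{a}_1,\dots,\mathbf{a}_g \mid
 \mathbf{u}_1\cdots\mathbf{u}_r=\mathbf{a}_1^2\cdots\mathbf{a}_g^2\rangle,
 \label{nonor}
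\end{align}
where $\mathbf{u}_i$ is a loop that goes once around $p_i$ and is trivial in
$\pi_1(N,z)$. Lifting loops gives a transitive action of $\Pi$ on
$\phi^{-1}(z)$. After numbering this fibre we obtain the \emph{Hurwitz
representation} $\rho:\Pi\lra\Sigma_d$, whose image is the \emph{monodromy
group}. Conversely, one can form the covering of $N-F$ associated with a
transitive action and fill in its punctures. This gives:

\begin{thm}[See \cite{Hurwitz}, \cite{Hu}, \cite{Ez}]\label{hurwitz}
Every homomorphism $\rho:\Pi\lra\Sigma_d$ with transitive image is the Hurwitz
representation of a branched covering $\phi:M\lra N$ of degree $d$, with $M$
connected, that is unbranched outside $F$. The partition over $p_i$ is the
cyclic structure of $\rho(\mathbf{u}_i)$. \qed
\end{thm}

\begin{lema}\label{criterion}
Suppose that the monodromy group of $\phi$ contains a $(d-1)$-cycle $\beta$
fixing a point $x\in\phi^{-1}(z)$, and that some $\rho(\mathbf{u}_i)$ moves
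$x$. Then $\phi$ is indecomposable and primitive.
\end{lema}

\begin{proof}
Let $H<\Pi$ be the stabilizer of $x$. It has index $d$, and it is the image of
$\pi_1(M-\phi^{-1}(F),x)$. It is also a maximal subgroup. Indeed, let $L$ be a
subgroup strictly containing $H$. The orbit of $x$ under $L$ contains a second
point, and it is invariant under $\beta\in\rho(H)$. So it is the whole fibre,
whence $|L:H|=d$ and $L=\Pi$.

Let $\phi$ be a composition of coverings $\psi:M\lra K$ and $\eta:K\lra N$.
Local degrees multiply, so $\eta$ is unbranched outside $F$. The image of
$\pi_1(K-\eta^{-1}(F),\psi(x))$ in $\Pi$ contains $H$ and has index $\deg\eta$.
By maximality $\deg\eta$ is $1$ or $d$, so $\phi$ is indecomposable.

The preimage of $\phi_{\#}\pi_1(M,x)$ under the surjection $\Pi\lra\pi_1(N,z)$
contains both $H$ and $\mathbf{u}_i\notin H$. By maximality it is $\Pi$, so
$\phi$ is primitive.
\end{proof}

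\section{Indecomposable realizations of branch data}

An example shows what we are looking for.

\begin{exe}\label{example}
Let $\alpha=(1\;2)(3\;4)(5\;6)(7\;8)$ and $\beta=(2\;1\;4\;5\;8\;6\;7)$ in
$\Sigma_8$. Then $\alpha\beta=(2\;4\;3\;5\;7\;6\;8)$ is conjugate to $\beta$,
so $\alpha=[\lambda,\beta]$ for some $\lambda$. Also, $\alpha$ moves the fixed
point $3$ of $\beta$. By Theorem \ref{hurwitz} and Lemma \ref{criterion}, the
data $\{[2,2,2,2]\}$ have an indecomposable primitive realization on the torus.
\end{exe}

Such a $\beta$ always exists, by the next result, whose proof occupies
Section 3.

\begin{thm}\label{cycles}
Let $\alpha\in\Sigma_d$ be even, $\alpha\neq1_d$. There is a $(d-1)$-cycle
$\beta$ such that $\alpha\beta$ is a $(d-1)$-cycle and $\alpha$ moves the fixed
point of $\beta$.
\end{thm}

\begin{thm}\label{main}
Let $N$ be a closed connected surface with $\chi(N)\leq 0$. Any non-trivial
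admissible data are realized on $N$ by an indecomposable primitive branched
covering. Its monodromy group can be taken doubly transitive.
\end{thm}

\begin{proof}
Let the data be $\{D_1,\dots,D_r\}$, with $\nu(D_1)>0$. Choose
$\gamma_i\in\Sigma_d$ with cyclic structure $D_i$ and put
$\alpha=\gamma_1\cdots\gamma_r$. By admissibility $\alpha$ is even.

If $d\geq3$, the centre of $\Sigma_d$ is trivial, so there are at least two
choices for $\gamma_1$. With $\gamma_2,\dots,\gamma_r$ fixed, at most one of
them gives $\alpha=1_d$. We may thus assume $\alpha\neq1_d$ and take $\beta$
from Theorem \ref{cycles}. If $d=2$, then $\alpha=1_d$ and we take $\beta=1_d$.
In both cases $\beta$ and $\alpha\beta$ are $(d-1)$-cycles, and some $\gamma_i$
moves a point $x$ fixed by $\beta$.

Since $\alpha\beta$, $\beta$ and $\beta^{-1}$ are conjugate, there are
$\lambda,\omega\in\Sigma_d$ with
$\alpha\beta=\lambda\beta\lambda^{-1}=\omega\beta^{-1}\omega^{-1}$. Therefore
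\[
\gamma_1\cdots\gamma_r=[\lambda,\beta]=\omega^2(\omega^{-1}\beta^{-1})^2 .
\]
So we can define a homomorphism $\rho:\Pi\lra\Sigma_d$ by
$\mathbf{u}_j\mapsto\gamma_j$ for all $j$, together with
\[
\mathbf{a}_1\mapsto\lambda,\quad \mathbf{b}_1\mapsto\beta
\quad\text{for \eqref{or}},\qquad\quad
\mathbf{a}_1\mapsto\omega,\quad \mathbf{a}_2\mapsto\omega^{-1}\beta^{-1}
\quad\text{for \eqref{nonor}},
\]
all other generators being sent to $1_d$. The image of $\rho$ contains $\beta$,
which fixes $x$ and permutes the other points cyclically, and $\gamma_i$, which
moves $x$. Hence the image is doubly transitive. Theorem \ref{hurwitz} gives a
branched covering that realizes the data, and by Lemma \ref{criterion} it is
indecomposable and primitive.
\end{proof}

\section{Proof of Theorem \ref{cycles}}

Being even and different from $1_d$, the permutation $\alpha$ moves at least
three points. Let $y$ be one of them and let $x$ be another, different from $y$
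and $y^{\alpha}$. Consider the set $\mathscr{C}$ of $(d-1)$-cycles $\beta$ such
that
\[
x^{\beta}=x \qquad\text{and}\qquad y^{\alpha\beta}=y .
\]
It is not empty, since it contains any cycle $(y^{\alpha}\;y\;\dots)$ through
all the points except $x$. Choose $\beta\in\mathscr{C}$ for which the number
$n$ of cycles of $\alpha\beta$ is least. One of these cycles is $(y)$, so it
suffices to show that $n=2$.

Suppose $n\neq 2$. As $\alpha\beta$ and $\beta$ have the same sign and $\beta$
has two cycles, $n$ is even, so $n\geq4$. Pick points $a,b,c$ from three
different cycles of $\alpha\beta$ other than $(y)$. We can avoid $x$ in doing
so, because $\alpha$ moves $x$ and $\beta$ fixes it, so that $(x)$ is not a
cycle of $\alpha\beta$. Then $a,b,c$ lie on the long cycle of $\beta$, and we
name them in the order in which they occur there. Thus
\[
\beta=(a\,A\;\,b\,B\;\,c\,C),\qquad
\alpha\beta=(a\,A')(b\,B')(c\,C')\,\sigma,
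\]
where the capital letters stand for possibly empty strings of points and
$\sigma$ is the product of the other cycles of $\alpha\beta$.

Let $\tau=(a\;b\;c)$. Multiplying a permutation on the right by $\tau$ changes
only the three steps that arrive at $a$, $b$, $c$; these now arrive at $b$,
$c$, $a$, respectively. Hence
\[
\beta\tau=(a\,A\;\,c\,C\;\,b\,B),\qquad
\alpha\beta\tau=(a\,A'\;\,b\,B'\;\,c\,C')\,\sigma .
\]
So $\beta\tau$ is a $(d-1)$-cycle, and it belongs to $\mathscr{C}$ because
$\tau$ fixes $x$ and $y$. But $\alpha\beta\tau$ has $n-2$ cycles, contrary to
the choice of $\beta$. \qed

\end{document}
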